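# Bending energy as the second-order Γ-limit of a critical nonlocal isoperimetric problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brazke, Knüpfer and Marciniak-Czochra showed that a sharp interface model for biomembranes Γ-converges to a multiple of the perimeter, which vanishes at a critical coupling. We determine the limit of order $\varepsilon^2$ near that coupling. In dimensions two and three it is the relaxation of $\sigma P(E)+\beta\int_{\partial E}\big((\operatorname{tr}A)^2+2|A|^2\big)$, where $A$ is the second fundamental form and $\beta$ is explicit. In every dimension we identify the Γ-limit at all $C^2$ sets, and we identify its domain. A Γ-limit of this kind was previously known in the plane, for one kernel.

## 1. Introduction

Let $n\ge2$, $m=n-1$, and let $\Omega$ be $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ or $\mathbb R^n$. Subsets of $\Omega$ have finite measure, and convergence of sets means convergence in $L^1(\Omega)$. For $u=1_E$ put
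$$
\mathcal E_{\gamma,\varepsilon}(E)=P(E)-\frac{\gamma}{\varepsilon^{n+1}}\int_{\mathbb R^n}K(z/\varepsilon)\int_\Omega|u(x+z)-u(x)|\,dx\,dz ,
$$
with value $+\infty$ if the perimeter $P(E)$ is infinite. We always assume the hypotheses of [BKM]: $K\not\equiv0$ is radial, $|z|K\in L^1(\mathbb R^n)$, and
$$
\Phi(r):=\int_{|z|>r}K(z)\,dz\ge0\qquad\text{for all }r>0 .
$$
Thus $K$ may change sign, and $\Phi$ is continuous and integrable. With $\omega_n$ the volume of the unit ball of $\mathbb R^n$, set
$$
\gamma_c=\frac{n\omega_n}{2\omega_m\|\Phi\|_1},\qquad
\beta=\frac{1}{8(n+1)\|\Phi\|_1}\int_0^\infty r^2\Phi(r)\,dr\in(0,\infty].
$$
For example, $\beta=1/8$ for the Yukawa kernel $e^{-|z|}/(4\pi|z|)$ in $\mathbb R^3$.

### Known results

The main theorem of [BKM] states that, on the torus with prescribed volume, $\mathcal E_{\gamma,\varepsilon}$ Γ-converges to $(1-\gamma/\gamma_c)P$ for $\gamma<\gamma_c$. At $\gamma_c$ this limit degenerates, and a higher-order expansion is proposed there. Related subcritical results are in [MP, BBN].

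Brazke's thesis [Br] expands the energy to first order in $\varepsilon$, treats the correspondingly rescaled critical energy, and computes higher derivatives of the autocorrelation function. For slowly decaying kernels the next-order limit is nonlocal [MS, KS]. Stripe formation above the critical coupling is studied in [DR, Re].

The best previous result at order $\varepsilon^2$ is due to Muratov, Novaga and Simon [MNS]. For $\Omega=\mathbb R^2$ and $K=e^{-|z|}/|z|$, they prove Γ-convergence to the relaxation of a weighted sum of the perimeter and Euler's elastica energy. Their proof uses the description of that relaxation by systems of curves. They note that no such description is known for surfaces, and that a three-dimensional analysis "currently seems to be out of reach".

### New results

Put $\mathcal D_\varepsilon=\varepsilon^{-2}\mathcal E_{\gamma_c,\varepsilon}$, which is nonnegative by Lemma 4 below. Then
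$$
\mathcal E_{\gamma,\varepsilon}=(1-\gamma/\gamma_c)P+(\gamma/\gamma_c)\,\varepsilon^2\mathcal D_\varepsilon. \tag{1}
$$
Let $\gamma_\varepsilon=\gamma_c(1-\sigma_\varepsilon\varepsilon^2)$, where $0\le\sigma_\varepsilon\to\sigma<\infty$, and define
$$
\mathcal F_\varepsilon=\varepsilon^{-2}\mathcal E_{\gamma_\varepsilon,\varepsilon}=\sigma_\varepsilon P+(1-\sigma_\varepsilon\varepsilon^2)\mathcal D_\varepsilon .
$$
A *smooth set* (respectively *$C^2$ set*) is a bounded open subset of $\Omega$ with $C^\infty$ (respectively $C^2$) boundary. For such sets let
$$
Q(A)=(\operatorname{tr}A)^2+2|A|^2,\qquad \mathcal W(E)=\int_{\partial E}Q(A)\,d\mathcal H^m,\qquad \mathcal G=\sigma P+\beta\mathcal W .
$$
We write $P(E;Z)$ and $\mathcal W(E;Z)$ for the contributions of $\partial E\cap Z$. The relaxation of $\mathcal G$ is
$$
\overline{\mathcal G}(E)=\inf\Big\{\liminf_j\mathcal G(E_j):E_j\text{ smooth},\ E_j\to E\Big\}.
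$$

**Theorem 1.** Let $\sigma>0$ and $\beta<\infty$.

* **(a)** If $n=2$ or $n=3$, then $\mathcal F_\varepsilon$ Γ-converges to $\overline{\mathcal G}$ as $\varepsilon\to0$.
* **(b)** For every $n\ge2$, the Γ-limit exists at every $C^2$ set $E$ and equals $\mathcal G(E)$.
* **(c)** For every $n\ge2$ there is $c=c(n,K)>0$ such that
$$c\,\overline{\mathcal G}\le\Gamma\text{-}\liminf\mathcal F_\varepsilon\le\Gamma\text{-}\limsup\mathcal F_\varepsilon\le\overline{\mathcal G}.$$

The same statements hold in the class of sets of prescribed volume $\theta\in(0,|\Omega|)$.

On the torus, sequences of bounded energy are precompact because $\mathcal F_\varepsilon\ge\sigma_\varepsilon P$. For $n\ge4$ we do not prove that the Γ-limit equals $\overline{\mathcal G}$ at nonsmooth sets.

**Corollary 2.** Let $\beta<\infty$ and fix the volume $\theta$.

* **(i)** Let $\Omega=\mathbb R^3$, $\sigma>0$, and let $B$ be a ball of volume $\theta$. Then $\inf\mathcal F_\varepsilon\to\sigma P(B)+32\pi\beta$. Sets with $\mathcal F_\varepsilon(E_\varepsilon)\le\inf\mathcal F_\varepsilon+o(1)$ converge to $B$ up to translations.
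* **(ii)** Let $\Omega=\mathbb T^n$, $n\le7$, and $0<\gamma<\gamma_c$. Let $I$ be the least perimeter at volume $\theta$, and let $W_*$ be the infimum of $\mathcal W$ over the sets attaining $I$. Then
$$\inf\mathcal E_{\gamma,\varepsilon}=(1-\gamma/\gamma_c)I+(\gamma/\gamma_c)\beta W_*\,\varepsilon^2+o(\varepsilon^2).$$

Part (i) contrasts with the planar case, where minimizers converge to annuli for small $\sigma$ [MNS]. The next statement shows what happens without the two assumptions of Theorem 1.

**Proposition 3.**

* **(i)** If $\Omega=\mathbb T^n$, $\sigma=0$ and $\beta<\infty$, then $\mathcal F_\varepsilon$ Γ-converges to $0$.
* **(ii)** If $\sigma>0$ and $\beta=\infty$, then the Γ-limit is $+\infty$ at every $C^2$ set with $\mathcal W(E)>0$.

Our proof needs no description of $\overline{\mathcal G}$. We replace an arbitrary set $E$ by a smooth one whose bending energy is controlled, with the sharp constant, outside $O(\varepsilon^{3-n}\mathcal D_\varepsilon(E))$ small balls (Sections 3–5). In dimension three we then remove these defects by surgery (Section 6). Sections 3–6 do not use $\beta<\infty$.

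We write $x=(x',x_n)$ and identify $\Pi=\{x_n=0\}$ with $\mathbb R^m$. Balls in $\Pi$ are denoted $B'_r$, and coordinate vectors $\mathbf e_i$. Sets in a torus are identified with their periodic lifts.

## 2. The energy as a defect from flatness

Let $E\subset\mathbb R^n$ be a Borel set of locally finite perimeter, with outer normal $\nu$ and perimeter measure $\mu$. For $z\neq0$ and $x\in\partial^*E$ put
$$
k(z)=\frac{\Phi(|z|)}{\omega_m\|\Phi\|_1|z|^n},\qquad q_x(z)=u(x+z)-1_{\{z\cdot\nu(x)<0\}},\qquad
e(x)=\int k(z)\,(z\cdot\nu(x))\,q_x(z)\,dz .
$$
The last integrand is nonnegative. Since $\int_{S^m}|w\cdot\nu|\,dw=2\omega_m$, we have $\int k\,|z\cdot\nu|\,dz=2$, so $0\le e\le2$. Let $D(E)=\int e\,d\mu$, taken over one period in the periodic case.

The following identity is a form of the autocorrelation formula of [BKM]. For Yukawa kernels see [MNS, BDT].

**Lemma 4.** $\mathcal D_\varepsilon(E)=\varepsilon^{m-2}D(E/\varepsilon)$ for every $E$ of finite perimeter.

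*Proof.* By scaling we may take $\varepsilon=1$, allowing tori of any size. The function $c(z)=\int u(x+z)u(x)\,dx$ is Lipschitz, and Gauss–Green gives $\nabla c(z)=\int u(x+z)\nu(x)\,d\mu(x)$ for a.e. $z$. Also $\int|u(x+z)-u(x)|\,dx=2(c(0)-c(z))$. Integrating $\nabla c$ along rays and using Fubini,
$$
2\gamma_c\int K(z)(c(0)-c(z))\,dz=-\int k(z)\,z\cdot\nabla c(z)\,dz=\int(1-e)\,d\mu .\qquad\square
$$

For a symmetric $m\times m$ matrix $A$, the fourth moments of the sphere give $\int_{S^{m-1}}A(w,w)^2\,dw=\frac{\omega_m}{n+1}Q(A)$. Hence
$$
\frac18\int_{B'_\Lambda}k(z)A(z,z)^2\,dz=\beta_\Lambda Q(A),\qquad
\beta_\Lambda:=\frac{\int_0^\Lambda r^2\Phi(r)\,dr}{8(n+1)\|\Phi\|_1}. \tag{2}
$$

**Lemma 5.** If $\beta<\infty$ and $E$ is a $C^2$ set, then $\mathcal D_\varepsilon(E)\to\beta\mathcal W(E)$.

*Proof.* By Lemma 4,
$$
\mathcal D_\varepsilon(E)=\int_0^\infty\frac{J(\varepsilon r)}{(\varepsilon r)^2}\,\frac{r^2\Phi(r)}{\|\Phi\|_1}\,dr,\qquad
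J(t)=\frac1{\omega_m}\int_{\partial E}\int_{S^m}|w\cdot\nu|\,|q_x(tw)|\,dw\,d\mu(x).
$$
Let $\hat w$ be the direction of the tangential part of $w$. As $t\to0$, the set where $q_x(tw)\ne0$ is the band where $w\cdot\nu$ lies between $0$ and $-\frac t2A(\hat w,\hat w)+o(t)$, uniformly in $x$. The inner integral is therefore $\frac{t^2}8\int_{S^{m-1}}A(\hat w,\hat w)^2\,d\hat w+o(t^2)$.

Thus $J(t)/t^2\to\mathcal W(E)/(8(n+1))$. Since $J\le2P(E)$, the quotient $J(t)/t^2$ is bounded, and dominated convergence applies. $\square$

## 3. Flat limits and a smoothing operator

In Sections 3 and 4 we work in $\mathbb R^n$ at scale $\varepsilon=1$, with sets of locally finite perimeter and possibly infinite measure.

Fix $r_0>9\ell>0$ such that $\Phi>0$ on $[r_0-9\ell,r_0+9\ell]$, and let $S=\{z:||z|-r_0|<9\ell\}$. If $H$ is the inner tangent half-space at $x\in\partial^*E$, then
$$
\int_{x+S}\operatorname{dist}(\cdot,\partial H)\,|u-1_H|+\Big(\int_{x+S}|u-1_H|\Big)^2\le Ce(x). \tag{3}
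$$
The bound on the first term is the definition of $e$. For the second, split the integral at distance $t$ from $\partial H$ and optimize in $t$.

Call a set *flat* if its boundary is a possibly empty union of parallel hyperplanes at mutual distances at least $8\ell$. Call a sequence $(E_j)$ *asymptotically flat* if $\int_{B_R}e_j\,d\mu_j\to0$ for every $R$. Rigidity statements related to the next lemma appear in [DR, Re].

**Lemma 6.** Every asymptotically flat sequence has a subsequence converging in $L^1_{\rm loc}$ to a flat set.

*Proof.* Assume $u_j\rightharpoonup u$ weakly-\* in $L^\infty$. Let $T$ be the set of subsequential limits of points $x_j\in\partial^*E_j$ with $e_j(x_j)\to0$.

If $x\notin T$, there are a ball $B\ni x$ and $c>0$ such that $e_j\ge c$ on $B\cap\partial^*E_j$ for large $j$. Then $\mu_j(B)\to0$, so $u\equiv0$ or $u\equiv1$ in $B$ by the relative isoperimetric inequality. In particular $T$ is closed.

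If $x\in T$, then (3) gives a half-space $H_x$ with $x\in\partial H_x$ and $u=1_{H_x}$ on $x+S$. If $x,y\in T$ and $|x-y|<8\ell$, the shells $x+S$ and $y+S$ share a ball centred on $\partial H_x$, so $H_x=H_y$. Hence $T\cap B_{8\ell}(x)\subset\partial H_x$, and $u$ is constantly $0$ or $1$ on each of the two half-balls.

So $u$ is a characteristic function, and the convergence is strong. Within distance $8\ell$ of each of its points, $\operatorname{spt}Du$ coincides with a hyperplane. The limit is therefore flat. $\square$

Fix a radial probability density $\eta\in C_c^\infty(B_\ell)$ with $\eta(0)>0$. Let $u_0=1_{\{x_n<0\}}$ and define $\psi$ by $\eta*u_0-\frac12=\psi(x_n)$. Then $\psi$ is odd and nonincreasing, and $a:=-\psi'(0)=\int_\Pi\eta>0$.

Given $L\ge1$ and $u=1_E$, define
$$
v=\eta*u-\tfrac12,\qquad M=a^{-2}\big(|\nabla v|^2I-\nabla v\otimes\nabla v\big),\qquad
F(y)=\int\eta(z)\,v\big(y+LM(y)z\big)\,dz .
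$$
Thus $F$ averages $v$ in the directions tangent to its level sets. The following properties are immediate.

* The construction commutes with rigid motions.
* Each derivative of $F$ is bounded independently of $E$.
* If $E_j\to E$ in $L^1_{\rm loc}$, then $F_j\to F$ in $C^\infty_{\rm loc}$.
* If $E$ is flat, then $F=v$, $\{F=0\}=\partial E$, and $|F|+|\nabla F|\ge2c_0$ for a fixed $c_0>0$.

On $\mathbb R^m$ define the radial probability densities
$$
\eta_0=a^{-1}\eta(\cdot,0),\qquad \eta_L(z')=L^{-m}\int\eta(z'/L,t)\,dt,\qquad \Theta=\eta_L*\eta_0 .
$$
Fix an even $\chi\in C_c^\infty((-\ell,\ell);[0,1])$ with $\chi(0)=1$. If $F(y)=0$ and $\nabla F(y)\ne0$, let $N$ and $A(y)$ be the unit normal and second fundamental form of $\{F=0\}$ at $y$, and put
$$
\zeta_y(x)=\Theta\big((I-N\otimes N)(x-y)\big)\,\chi\big((x-y)\cdot N\big).
$$

## 4. The sharp local estimate

**Lemma 7.** Let $0<\beta'<\beta$. There are constants $R_0,C_1$, independent of $L$, with the following property. Let $R=R_0L$. If $(E_j)$ is asymptotically flat and $F_j(0)=0$, then for all large $j$
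$$
\beta'Q(A_j(0))\le\int\zeta_{j,0}\,e_j\,d\mu_j+C_1L^{-m-2}\int_{B_R}e_j\,d\mu_j . \tag{4}
$$

*Proof.* By Lemma 6, $\nabla F_j(0)\neq0$ for large $j$. Choose $\Lambda$ with $\beta_\Lambda>\beta'$, and put
$$
\rho=(L+3)\ell+\Lambda,\qquad U=B'_\rho\times(-3\ell,3\ell),\qquad R_0=6\ell+\Lambda+r_0 .
$$
Then $R\ge\rho+r_0+2\ell$. In this proof, constants $C$ are independent of $L$, whereas $O(\cdot)$ and $o(\cdot)$ may depend on $L$.

Suppose (4) fails along a subsequence. Choose $s_j>0$ with $s_j\to0$ and $s_j^2\ge\int_{B_R}e_j\,d\mu_j$ such that
$$
\beta'Q(A_j(0))>\int\zeta_{j,0}\,e_j\,d\mu_j+C_1L^{-m-2}s_j^2. \tag{5}
$$
By Lemma 6 we may assume that $E_j$ converges to a flat set. The origin lies on its boundary, so after a rotation the limit equals $u_0$ in $\{|x_n|<8\ell\}$.

**Step 1: a height function.** As in [MNS], following [FJM], we compare neighbouring tangent half-spaces.

Let $p\in\Pi$ with $|p|\le\rho+r_0$, and put $S_p=\{x:||x-p|-r_0|<8\ell\}$. By lower semicontinuity, $\mu_j(B_\ell(p))\ge\frac12\omega_m\ell^m$ for large $j$. Apply (3) at a point of $B_\ell(p)$ where $e_j$ does not exceed its $\mu_j$-mean. This gives a half-space $H_j^p$ with
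$$
\int_{S_p}\operatorname{dist}(\cdot,\partial H_j^p)\,|u_j-1_{H_j^p}|+\Big(\int_{S_p}|u_j-1_{H_j^p}|\Big)^2\le C\int_{B_\ell(p)}e_j\,d\mu_j\le Cs_j^2. \tag{6}
$$
The shell $S_p$ contains $B_\ell(p+r_0\mathbf e_1)$, where $u_j\to u_0$. So $H_j^p$ is the subgraph of an affine function tending to $0$. If $|p-\tilde p|\le\ell$, the same ball lies in $S_{\tilde p}$, and (6) shows that the two affine functions differ by $O(s_j)$.

Finitely many shells $S_p$ cover $\overline U$, and their centres can be joined by steps of length at most $\ell$. So all the corresponding affine functions agree up to $O(s_j)$. Apply rigid motions tending to the identity which take one of these half-spaces to $\{x_n<0\}$. The base point $0$ becomes a point $y_j\to0$, and (6) is still available for the moved sets, by the same proof. For $h_j=u_j-u_0$ we obtain
$$
\int_U|x_n|\,|h_j|=O(s_j^2),\qquad \int_U|h_j|=O(s_j). \tag{7}
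$$
Along a subsequence, $h_j/s_j$ converges weakly-\* in $U$ to a finite signed measure $g$ concentrated on $\Pi$. On $\mathbb R^m$ put
$$
\bar g=\eta_0*g,\qquad f=\eta_L*\bar g=\Theta*g .
$$
Let $\zeta(x)=\Theta(x')\chi(x_n)$. We may assume that $\lambda=\lim s_j^{-2}\int\zeta e_j\,d\mu_j$ exists.

**Step 2: $|D^3f|\le CL^{-1-m/2}$ on $B'_\Lambda$.** Let $y\in B'_{\Lambda+L\ell}$ and $p=y+r_0\mathbf e_1$, so that $B_\ell(y)\subset S_p\cap U$. By (6) and (7), the normal of $H_j^p$ is $\mathbf e_n+O(s_j)$. Hence the Hessian of $\eta*1_{H_j^p}$ in the variables $x'$ is $O(s_j^2)$.

The same Hessian of $v_j$ at $y$, divided by $s_j$, tends to $aD^2\bar g(y)$. So (6) gives
$$
|D^2\bar g(y)|^2\le C\liminf_j s_j^{-2}\int_{B_\ell(y+r_0\mathbf e_1)}e_j\,d\mu_j .
$$
By Fatou and Fubini, $\int_{B'_{\Lambda+L\ell}}|D^2\bar g|^2\le C$. The claim follows by Cauchy–Schwarz, since $\|\nabla\eta_L\|_2\le CL^{-1-m/2}$.

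**Step 3: a dual lower bound.** Let $\phi_0$ be smooth, even, and compactly supported in $B'_\Lambda\cap\{z\ne0:k(z)>0\}$. Extend it to a smooth even function $\phi$ on $\mathbb R^n$, compactly supported in $(B'_\Lambda\times(-\ell,\ell))\cap\{z\neq0:k(z)>0\}$.

Put $Y_j=\phi*(u_j-\frac12)$. Since $\phi$ is even, $Y_j(x)=\int\phi\,q_x\,dz$ for $x\in\partial^*E_j$. Write $t=z\cdot\nu_j(x)$, and recall that $tq_x\ge0$ and $|q_x|\le1$. For $s>0$,
$$
sY_j(x)-e_j(x)\le\int\big(s\phi\operatorname{sgn}t-k|t|\big)_+\,dz
=s^2\Big(\frac12\int_{\nu_j(x)^\perp}\frac{\phi^2}{k}+o(1)\Big). \tag{8}
$$
The equality follows on rescaling $t$ by $s$, and the error is uniform in the normal as $s\to0$.

Let $G_j=\{x\in U\cap\partial^*E_j:e_j(x)\le\sqrt{s_j}\}$. Then $\mu_j(U\setminus G_j)\le s_j^{3/2}$. For $x\in G_j$, the shell $x+S$ contains $B_\ell(x'+r_0\mathbf e_1)$. So (3) shows that $\nu_j\to\mathbf e_n$ uniformly on $G_j$. Also
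$$
\int\zeta\,\nu_j\cdot\mathbf e_n\,d\mu_j=\int u_j\,\partial_n\zeta\to1 .
$$
Take $s=s_j$ in (8), multiply by $s_j^{-2}\zeta\,\nu_j\cdot\mathbf e_n$, and integrate over $G_j$. Since $Y_j$ is bounded and $\mu_j(U\setminus G_j)=o(s_j)$,
$$
\limsup_j\frac1{s_j}\int\zeta Y_j\,\nu_j\cdot\mathbf e_n\,d\mu_j\le\lambda+\frac12\int_\Pi\frac{\phi_0^2}k. \tag{9}
$$

Now write $Y_j=Y_0+\phi*h_j$, where $Y_0=\phi*(u_0-\frac12)$. On $\Pi$ we have $Y_0=0$ and $\partial_nY_0=-\int\phi_0$. By (7), $\phi*h_j=O(s_j)$ in $C^1(\operatorname{spt}\zeta)$. By Gauss–Green, the expression on the left of (9) is
$$
\frac1{s_j}\int u_j\,\partial_n(\zeta Y_j)=\frac1{s_j}\int_\Pi\Theta\,(\phi*h_j)+\frac1{s_j}\int h_j\,\partial_n(\zeta Y_0)+O(s_j).
$$
This tends to $\int\phi_0(z)(f(z)-f(0))\,dz$. Taking the supremum over even $\phi_0$ in (9) gives
$$
\frac12\int_{B'_\Lambda}k(z)\Big|\frac{f(z)+f(-z)}2-f(0)\Big|^2dz\le\lambda .
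$$
By Taylor's formula, Step 2 and (2), we get $\big(\beta_\Lambda Q(D^2f(0))\big)^{1/2}\le\lambda^{1/2}+CL^{-1-m/2}$. Since $\beta'<\beta_\Lambda$, Young's inequality yields
$$
\beta'Q(D^2f(0))\le\lambda+CL^{-m-2}. \tag{10}
$$

**Step 4: the curvature of the zero set.** On $B'_{(L+1)\ell}\times(-\ell,\ell)$ we have $v_j=\psi(y_n)+s_j(\eta*g+o(1))$, together with all derivatives. Near the origin it follows that $M_j=M_0+O(s_j)$ in $C^2$, where $M_0=a^{-2}\psi'(y_n)^2(I-\mathbf e_n\otimes\mathbf e_n)$. Hence, in $C^2$,
$$
\psi\big(y_n+L(M_jz)_n\big)=\psi(y_n)+L\psi'(y_n)(M_jz)_n+O(s_j^2).
$$
The middle term is odd in $z$, so it integrates to zero against $\eta$. Therefore, in $C^2$ near the origin,
$$
F_j=\psi(y_n)+s_j(b+o(1)),\qquad b(y)=\int\eta(z)\,(\eta*g)(y+LM_0(y)z)\,dz .
$$
Note that $b(y',0)=af(y')$.

Unit tangent vectors of $\{F_j=0\}$ at $y_j$ have $n$-th component $O(s_j)$, and $|\nabla F_j(y_j)|\to a$. Consequently $s_j^{-2}Q(A_j(y_j))\to Q(D^2f(0))$. Also $\zeta_{j,y_j}\to\zeta$ uniformly, with supports in $U$. So (5) gives
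$$
\beta'Q(D^2f(0))\ge\lambda+C_1L^{-m-2}.
$$
This contradicts (10) once $C_1$ exceeds the constant there. $\square$

## 5. Replacement by a smooth set

**Proposition 8.** Let $0<\beta'<\beta$ and $\tau>0$. There is $C$ such that the following holds for $\varepsilon<1/C$. For every $E\subset\Omega$ of finite perimeter there are a smooth set $E'$ and a union $Z$ of at most $C\varepsilon^{3-n}\mathcal D_\varepsilon(E)$ balls of radius $2\varepsilon$ such that

1. $|E\triangle E'|\le C\varepsilon P(E)$;
2. $P(E')\le(1+\tau)P(E)+C\varepsilon^2\mathcal D_\varepsilon(E)$;
3. $\beta'\,\mathcal W(E';\Omega\setminus Z)\le\mathcal D_\varepsilon(E)$;
4. $\varepsilon^{-2}P(E';Z)+\mathcal W(E';Z)\le C\mathcal D_\varepsilon(E)$.

*Proof.* Rescale to $\varepsilon=1$. The domain is then $\mathbb R^n$ or a large torus, and $\mathcal D_\varepsilon$ becomes $D$. Choose $\beta''\in(\beta',\beta)$ and $\tau'\in(0,1)$ with
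$$
(1+2\tau')\beta'\le\beta'',\qquad \frac{1+\tau'}{1-\tau'}\le1+\tau .
$$
Let $R_0,C_1$ be the constants of Lemma 7 for $\beta''$. Choose $C_2$ such that the boundary of any flat set has area less than $C_2R^n$ in $\overline B_R$, for all $R\ge\ell$. Finally fix $L$ so large that $C_1C_2R_0^n/L\le\tau'$, and put $R=R_0L$.

**Good points.** Call $y$ *good* if $\int_{B_{1/\delta}(y)}e\,d\mu\le\delta$, and let $\Sigma$ be the set of good zeros of $F$. For $\delta$ small enough, independently of $E$, we claim:

* **(A)** $|F|+|\nabla F|\ge c_0$ at every good point.
* **(B)** For $y\in\Sigma$, inequality (4) holds with centre $y$ and constant $\beta''$, and $\int\zeta_y\,d\mu\ge1-\tau'$.
* **(C)** For every $x$, $\int_\Sigma\zeta_y(x)\,d\mathcal H^m(y)\le1+\tau'$ and $\mathcal H^m(\Sigma\cap B_R(x))\le C_2R^n$.

Suppose there are counterexamples with $\delta_j\to0$, and translate $y$, respectively $x$, to the origin. The resulting sequence is asymptotically flat; for (C), note that a counterexample has a good point in $B_R(x)$. By Lemma 6, a subsequence converges to a flat set. The functions $F_j$ and their zero sets then converge smoothly on compact sets, the latter with multiplicity one.

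This proves (A) and the area bound in (C). It also proves the first bound in (C), because for a flat set the integral is at most $1$: at most one boundary hyperplane lies within distance $\ell$ of $x$. Statement (B) follows from Lemma 7 and lower semicontinuity of the perimeter.

Integrate the two inequalities in (B) over $\Sigma$, and use Fubini and (C). Since $L^{-m-2}R^n=R_0^n/L$,
$$
\beta''\int_\Sigma Q(A)\,d\mathcal H^m\le(1+2\tau')D(E),\qquad \mathcal H^m(\Sigma)\le(1+\tau)P(E). \tag{11}
$$

**Bad points.** Take a maximal $1$-separated set $\{y_i\}$ of points that are not good. The balls $B_{1/\delta}(y_i)$ have bounded overlap, so there are at most $CD(E)$ of them. The balls $B_1(y_i)$ cover all bad points. Put $Z=\bigcup_iB_2(y_i)$.

We perturb $F$ inside $Z$ by a colouring argument, as in [Do]. We use the following fact. For a bounded family in $C^\infty(\overline B_2)$ and $t_0>0$, there is $c>0$ such that every member $G$ admits $|t|<t_0$ with
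$$
|G+t|+|\nabla G|\ge c\quad\text{on }\overline B_1 .
$$
Otherwise a sequence of counterexamples would have a smooth limit violating Sard's theorem.

Split the balls $B_2(y_i)$ into $C(n)$ families, each consisting of disjoint balls. Fix $\xi\in C_c^\infty(B_2)$ equal to $1$ near $\overline B_1$. Treat the families in turn, adding $t_i\xi(\cdot-y_i)$ to the current function for each ball of the family.

At each stage choose $t_0\le1$ so small that the existing lower bound on the good points and the previously treated unit balls is at worst halved. Then choose the $t_i$ by the fact above. After $C(n)$ stages we obtain $\widetilde F$, equal to $F$ outside a compact subset of $Z$, with
$$
\|\widetilde F\|_{C^2}\le C,\qquad |\widetilde F|+|\nabla\widetilde F|\ge1/C\quad\text{everywhere}.
$$

Let $E'=\{\widetilde F>0\}$. Its boundary is smooth, has bounded curvature, and has bounded area in each ball of radius $2$. This gives statement 4. Since $\partial E'\setminus Z\subset\Sigma$, statements 2 and 3 follow from (11).

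Finally, $F(y)+\frac12$ is an average of $u$ against a probability density bounded by $\|\eta\|_\infty$ and supported in a ball $B_{R'}(y)$ of fixed radius. In $\mathbb R^n$ this shows that $F\to-\frac12$ at infinity, so $E'$ is bounded. It also shows that
$$
\int\big|F+\tfrac12-u\big|\le C\sup_{|z|\le R'}\int|u(\cdot+z)-u|\le CP(E).
$$
The integrand on the left is at least $\frac12$ on $(E\triangle E')\setminus Z$, and $|Z|\le CD(E)\le2CP(E)$. This proves statement 1. $\square$

## 6. Removing point defects in dimension three

We use the following consequence of Simon's monotonicity identity [Si, §1]. For a smooth properly embedded surface $\Sigma\subset\mathbb R^3$ without boundary and $0<\rho\le1$,
$$
\rho^{-2}\mathcal H^2(\Sigma\cap B_\rho)+\int_{\Sigma\cap B_1}\frac{(y\cdot\nu)^2}{|y|^4}\le C\int_{\Sigma\cap B_1}(1+|A|^2). \tag{12}
$$

**Lemma 9.** Let $n=3$. Let $E_j$ be smooth sets with $P(E_j)+\mathcal W(E_j)$ bounded, and let $p_j\in\Omega$ and $0<r_j\to0$. Along a subsequence, there are balls $B^j\supset B_{r_j}(p_j)$ with radii tending to $0$, and smooth sets $\widetilde E_j$ equal to $E_j$ outside $B^j$, such that
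$$
P(\widetilde E_j;B^j)+\mathcal W(\widetilde E_j;B^j)\to0 .
$$

*Proof.* **Step 1: choice of scale and centre.** Translate $p_j$ to $0$. The density $|A|^2+(y\cdot\nu)^2/|y|^4$ has bounded integral over $\partial E_j\cap B_1$, by (12), and this integral is scale invariant. The number of disjoint annuli $B_{6\rho}\setminus B_\rho$ with $r_j\le\rho\le\sqrt{r_j}$ tends to infinity.

Choose among them an annulus with least integral, with inner radius $\rho_j$, and dilate by $1/\rho_j$. The rescaled surfaces $\Sigma_j$ satisfy
$$
\mathcal H^2(\Sigma_j\cap B_6)\le C,\qquad \int_{\Sigma_j\cap(B_6\setminus B_1)}\big(|A|^2+(y\cdot\nu)^2\big)\le\alpha_j^2
$$
for some positive $\alpha_j\to0$. The ball to be removed lies in $B_1$.

The quantity $|(y-b)\times\nu|$ is the distance from $b$ to a line. So the mean of its reciprocal over $b\in B_{\alpha_j}$ is at most $C/\alpha_j$. Also $((y-b)\cdot\nu)^2\le2(y\cdot\nu)^2+2\alpha_j^2$. After moving the origin to a suitable $b\in B_{\alpha_j}$, we therefore have
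$$
\int_{\Sigma_j\cap\{2\le|y|\le4\}}\frac{|A|^2+(w\cdot\nu)^2}{|w\times\nu|}\le C\alpha_j,\qquad w=\frac y{|y|}. \tag{13}
$$

**Step 2: passage to a cone.** We adapt the "opening" of Sobolev maps from [BL]. Fix a smooth $\xi:\mathbb R\to\mathbb R$ with $\xi=0$ on $(-\infty,0]$, $\xi'>0$ on $(0,\infty)$, and $\xi(s)=s$ for $s\ge1$. For $t\in[2,3]$ define $\Psi_t$ on $\mathbb R^3\setminus\{0\}$ by
$$
x=(t+s)w\ \longmapsto\ y=(t+\xi(s))w,\qquad w\in S^2,\ s>-t .
$$
If $t$ is a regular value of $|y|$ on $\Sigma_j$, then $\Psi_t$ is transversal to $\Sigma_j$. In that case $\Psi_t^{-1}(E_j)$ has the smooth boundary $\Sigma_{j,t}=\Psi_t^{-1}(\Sigma_j)$ in $\mathbb R^3\setminus\{0\}$. The set agrees with $E_j$ outside $B_{t+1}$ and is a cone in $B_t$.

Consider the shell $|s|<1$. There $\Psi_t(x)=\lambda(x)x$, with $\lambda\ge2/3$ bounded in $C^2$. The matrix $D\Psi_t$ is symmetric, with eigenvalue $\lambda$ on $w^\perp$. Hence, with $\nu=\nu(y)$,
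$$
J:=|D\Psi_t\,\nu|\ge\tfrac23|w\times\nu| .
$$
A unit tangent vector $X$ of $\Sigma_{j,t}$ satisfies $\lambda\,\nu\cdot X+(\nu\cdot x)\,\nabla\lambda\cdot X=0$, so $|\nu\cdot X|\le C|w\cdot\nu|$. It follows that
$$
|\nu\cdot D^2\Psi_t(X,X)|=\big|2(\nu\cdot X)(\nabla\lambda\cdot X)+(\nu\cdot x)D^2\lambda(X,X)\big|\le C|w\cdot\nu| .
$$
The surface $\Sigma_{j,t}$ is the zero set of $d\circ\Psi_t$, where $d$ is the signed distance to $\Sigma_j$. Its second fundamental form therefore satisfies
$$
|A_{j,t}(x)|\le C\,\frac{|A(y)|+|w\cdot\nu|}{J}.
$$

The triples $(t,s,w)$ with $d(y)=0$ form a regular level set. Slice it by the coarea formula, once in $t$ and once in $s$. For fixed $t$, the pair $(s,w)$ gives polar coordinates for $x$, and $|\nabla_x(d\circ\Psi_t)|=J$. For fixed $s$, the pair $(t,w)$ gives polar coordinates for $y$, and $|\nabla_yd|=1$. All radii lie between $1$ and $4$. Thus (13) gives
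$$
\int_2^3\!\int_{\Sigma_{j,t}\cap\{|s|<1\}}|A_{j,t}|^2\,d\mathcal H^2dt
\le C\int_{-1}^1\!\int_{\Sigma_j\cap\{2\le|y|-\xi(s)\le3\}}\frac{|A|^2+(w\cdot\nu)^2}{J^2}\,J\,d\mathcal H^2ds\le C\alpha_j .
$$
The same computation with integrand $1$ bounds the mean area by $C$. By Sard's theorem and Chebyshev's inequality, there is a regular value $t=t_j$ for which $\Sigma_{j,t}\cap\{|s|<1\}$ has bounded area and $\int|A_{j,t}|^2\to0$.

**Step 3: the link of the cone.** In $B_t$, the surface $\Sigma_{j,t}$ is the cone over a union $\Gamma_j\subset S^2$ of disjoint smooth simple closed curves. By Step 2, $\Gamma_j$ has bounded length and its geodesic curvature satisfies $\int_{\Gamma_j}\kappa_g^2\to0$.

Each component has total curvature at least $2\pi$ by Fenchel's theorem, so its length is bounded below. Along a subsequence, the number $N$ of components is therefore constant. If $N=0$, the new set is empty or full near the origin and we are done. Assume $N\ge1$.

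In arclength each component solves $c''+c=\kappa_g\,c\times c'$. So a subsequence converges in $C^1$ to a great circle, possibly multiply covered. Distinct great circles cross transversally, whereas the components are disjoint. Hence all components have the same limit circle, which we take to be $S^2\cap\{x_3=0\}$.

For large $j$, each component is thus given by $x_3=|x'|g(\vartheta)$, where $\vartheta$ is the polar angle and $g$ is $2\pi q$-periodic, $q$ being the covering degree. If $q\ge2$, the function $g(\vartheta+2\pi)-g(\vartheta)$ has mean zero and so vanishes somewhere. This would be a self-intersection. Hence $q=1$.

**Step 4: filling.** The cone consists of ordered graphs $f_1<\dots<f_N$ over $\mathbb R^2\setminus\{0\}$. On $\{\frac14\le|x'|\le\frac12\}$ they tend to $0$ in $C^1$. They also tend to $0$ in $W^{2,2}$ there, because $|D^2f_i|\le C|A_{j,t}|$.

Choose constants $c_1<\dots<c_N$ tending to $0$ with $j$. Choose a smooth cutoff $0\le\varphi\le1$ which vanishes for $|x'|\le\frac14$ and equals $1$ for $|x'|\ge\frac12$. Replace $f_i$ by $\varphi f_i+(1-\varphi)c_i$.

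The new graphs are smooth and still strictly ordered. Over $\{|x'|\le\frac12\}$ they have bounded area, and their bending energy tends to $0$. Keep the alternating assignment of phases between consecutive graphs. This gives a smooth set with bounded area and vanishing bending energy in $B_{t+1}$.

Scaling back multiplies the area by $\rho_j^2\to0$ and leaves $\mathcal W$ unchanged. $\square$

## 7. Proofs of the main results

### Proof of Theorem 1

**Upper bounds.** By Lemma 5, $\mathcal F_\varepsilon(E)\to\mathcal G(E)$ for every $C^2$ set. The Γ-limsup is lower semicontinuous, so it is at most $\overline{\mathcal G}$.

For the volume constraint, let $|E|=\theta$, and take smooth $E_j\to E$ with $\mathcal G(E_j)\to\overline{\mathcal G}(E)<\infty$. Choose a smooth compactly supported vector field $X$ with $\int_E\operatorname{div}X\ne0$, and let $T_t$ be its flow. The functions $t\mapsto|T_t(E_j)|$ converge in $C^1$ near $0$, so there are $t_j\to0$ with $|T_{t_j}(E_j)|=\theta$. Since $\sigma>0$, we have $\mathcal G(T_{t_j}E_j)\le(1+C|t_j|)\mathcal G(E_j)$. The upper bounds therefore hold with the constraint, and the lower bounds are unaffected by it.

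**Setup for the lower bounds.** Let $\varepsilon_j\to0$ and $E_j\to E$, with $\mathcal F_{\varepsilon_j}(E_j)$ bounded. Pass to a subsequence realizing the liminf, along which
$$
P(E_j)\to P_\infty,\qquad \mathcal D_{\varepsilon_j}(E_j)\to D_\infty .
$$
The liminf equals $\sigma P_\infty+D_\infty$. Fix $\beta'<\beta$ and $\tau>0$, and let $E_j',Z_j$ be given by Proposition 8. Then $E_j'\to E$.

**Part (c).** With $\tau=1$ and $\beta'=\beta/2$, Proposition 8 gives
$$
\overline{\mathcal G}(E)\le\liminf_j\mathcal G(E_j')\le2\sigma P_\infty+CD_\infty .
$$

**Part (a).** If $n=2$, the number of balls in $Z_j$ is $O(\varepsilon_j)$, so $Z_j$ is empty for large $j$.

If $n=3$, the number of balls is bounded. Along a subsequence it is constant, and all distances between centres converge in $[0,\infty]$. Group together the centres whose distances tend to $0$. Each group of balls lies in one ball of vanishing radius, and different groups stay a positive distance apart. Apply Lemma 9 to each group.

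In both dimensions we obtain smooth sets $E_j''$ with
$$
|E_j''\triangle E_j|\to0,\qquad \limsup_jP(E_j'')\le(1+\tau)P_\infty,\qquad \beta'\limsup_j\mathcal W(E_j'')\le D_\infty. \tag{14}
$$
Hence $\overline{\mathcal G}(E)\le\sigma(1+\tau)P_\infty+(\beta/\beta')D_\infty$. Let $\tau\to0$ and $\beta'\to\beta$.

**Part (b).** Let $E$ be a $C^2$ set. Since $P(E)\le P_\infty$, it suffices to prove
$$
\beta'\,\mathcal W(E)\le D_\infty. \tag{15}
$$
We use the compactness and locality arguments for curvature varifolds [Hu, Ma], in the following direct form.

Let $V_j$ be the image of the surface measure of $\partial E_j'$ under $x\mapsto(x,\nu_j(x))$. Regard the tangential gradient $A_j$ of $\nu_j$ as a symmetric $n\times n$ matrix. Along a subsequence, $V_j$ and $A_j1_{\Omega\setminus Z_j}V_j$ converge weakly-\*. The form $Q$ is positive definite. By Cauchy–Schwarz and the Riesz representation theorem, the limits have the form $V$ and $AV$, with
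$$
\beta'\int Q(A)\,dV\le D_\infty .
$$
By statement 4 of Proposition 8, $\int_{\partial E'_j\cap Z_j}|A_j|=O(\varepsilon_j)$. So also $A_jV_j\rightharpoonup AV$.

The divergence theorem on $\partial E_j'$ now passes to the limit. For $\varphi\in C_c^1(\Omega\times\mathbb R^n)$,
$$
\int\big(\mathcal L\varphi-\varphi\,(\operatorname{tr}A)\,\nu\big)\,dV=0,\qquad
\mathcal L\varphi:=(I-\nu\otimes\nu)\nabla_x\varphi+A\nabla_\nu\varphi .
$$
Given a $C^1$ function $h(x,\nu)$, test with $\varphi\,t\,\xi(h/t)$, where $\xi\in C_c^1(\mathbb R)$ and $\xi'(0)=1$. Letting $t\to0$ shows that
$$
\mathcal Lh=0\qquad V\text{-a.e. on }\{h=0\}.
$$

Let $d\in C^2$ equal the signed distance to $\partial E$ near $\partial E$, negative in $E$. Taking $h=d$ shows that $\nu=\pm\nabla d(x)$ for $V$-a.e. $(x,\nu)$ with $x\in\partial E$. Let $V^\pm$ be the corresponding measures on $\partial E$. Taking $h=\nu_i-\partial_id$ for each $i$ shows that $A=D^2d$ holds $V^+$-a.e.

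Finally, Gauss–Green gives $\int\varphi(x)\,\nu\,dV=\int_E\nabla\varphi$ for $\varphi\in C_c^1(\Omega)$. Hence $V^+-V^-$ is the surface measure of $\partial E$. Therefore
$$
\int Q(A)\,dV\ge\int Q(D^2d)\,dV^+\ge\mathcal W(E),
$$
which proves (15). $\square$

The derivations of (14) and (15) used only the bounds on $P(E_j)$ and $\mathcal D_{\varepsilon_j}(E_j)$, together with $E_j\to E$ in the case of (15). They hold for every finite $\beta'<\beta$.

### Proof of Corollary 2

(i) Since $\mathcal W(B)=32\pi$, Lemma 5 gives $\limsup\inf\mathcal F_\varepsilon\le\sigma P(B)+32\pi\beta$.

For a nonempty smooth set in $\mathbb R^3$ we have $Q(A)\ge2(\operatorname{tr}A)^2$. Willmore's inequality $\int(\operatorname{tr}A)^2\ge16\pi$ then gives $\mathcal W\ge32\pi$. Applying (14) to any sequence of almost minimizers yields $D_\infty\ge32\pi\beta$. The isoperimetric inequality gives $P_\infty\ge P(B)$. By the upper bound, both are equalities.

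The quantitative isoperimetric inequality [FMP] states that $\min_x|E\triangle(B+x)|^2\le C_\theta\,(P(E)-P(B))$ when $|E|=\theta$. It gives the convergence to $B$.

(ii) Isoperimetric sets in a closed Riemannian manifold of dimension at most $7$ are smooth [Mo]. So (1) and Lemma 5 give the upper bound.

Take sets whose energy is within $o(\varepsilon^2)$ of the infimum. By (1) and $P\ge I$, they have bounded $\mathcal D_\varepsilon$, and their perimeters tend to $I$. Every sequence of them has a subsequence converging to an isoperimetric set. Then (15) gives $\liminf\mathcal D_\varepsilon\ge\beta W_*$, and (1) gives the lower bound. $\square$

### Proof of Proposition 3

Part (ii) follows from (15) by letting $\beta'\to\infty$.

For (i), we have $\mathcal F_\varepsilon\ge0$. By Lemma 5, it suffices to approximate any measurable $E\subset\mathbb T^n$ by smooth sets with $\mathcal W\to0$. For smooth $\varphi:\mathbb T^n\to(0,1)$ and a large integer $N$, put
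$$
E_N=\{x:\operatorname{dist}(Nx_n,\mathbb Z)<\varphi(x)/2\}.
$$
Its boundary consists of $2N$ disjoint graphs of bounded area and curvature $O(1/N)$. So $\mathcal W(E_N)=O(1/N)$. Moreover $1_{E_N}\rightharpoonup\varphi$ weakly-\*, so $|E_N\triangle E|\to\int|\varphi-1_E|$. This limit can be made arbitrarily small by the choice of $\varphi$. $\square$
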